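# The Hsu–Wolkowicz criterion for relaxation oscillations from one Gronwall estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hsu and Wolkowicz gave a criterion for the existence, stability and period of relaxation oscillations of $\dot a=\varepsilon f+bh,\ \dot b=bg$. We give a short proof whose only singular perturbation estimate is one application of Gronwall's inequality. It uses no entry–exit theorem, blow-up, exchange lemma or trapping region. We also correct one clause of the original statement. The cycle is $O(\varepsilon)$-close to the singular loop away from the loop's two corners, but its Hausdorff distance from the loop always has exact order $\varepsilon\ln(1/\varepsilon)$.

## 1. The theorem

Consider
$$
\dot a=\varepsilon f(a,b,\varepsilon)+b\,h(a,b,\varepsilon),\qquad \dot b=b\,g(a,b,\varepsilon). \tag{1}
$$
Let $J$ be an open interval containing $\bar a$, and let $f,g,h$ be $C^2$ near $J\times[0,\infty)\times\{0\}$. Assume that, for $a\in J$,
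$$
f(a,0,0)>0,\qquad (a-\bar a)\,g(a,0,0)>0\quad\text{if }a\ne\bar a .
$$
Let $\gamma\subset J\times(0,\infty)$ be a heteroclinic orbit of (1) with $\varepsilon=0$, running from $(a_\alpha,0)$ to $(a_\omega,0)$, where $a_\omega<\bar a<a_\alpha$ lie in $J$. These two points are the *corners* of the loop $\Gamma=\gamma\cup([a_\omega,a_\alpha]\times\{0\})$. Put
$$
\chi=\int_{a_\omega}^{a_\alpha}\frac{g(a,0,0)}{f(a,0,0)}\,da,\qquad
\lambda=\ln\frac{f(a_\alpha,0,0)}{f(a_\omega,0,0)}+\int_\gamma b\,(h_a+g_b)\,dt .
$$
On $\gamma$ we have $da=bh\,dt$ and $db=bg\,dt$. So the last integral is the expression $\int_\gamma (h_a/h)\,da+\int_\gamma (g_b/g)\,db$ used in [HW].

**Theorem 1.** *Every point $q\in\gamma$ has a neighbourhood $U$ such that the following hold for all sufficiently small $\varepsilon>0$.*

**(a)** *If $\chi\neq0$, no periodic orbit of (1) meets $U$.*

**(b)** *If $\chi=0$ and $\lambda\ne0$, exactly one periodic orbit $\ell_\varepsilon$ meets $U$. Its minimal period is*
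$$
T_\varepsilon=\frac1\varepsilon\int_{a_\omega}^{a_\alpha}\frac{da}{f(a,0,0)}+O(1).
$$
*Its nontrivial Floquet multiplier tends to $e^\lambda$. It is locally orbitally asymptotically stable if $\lambda<0$, and orbitally unstable if $\lambda>0$.*

**(c)** *In case (b), the part of $\ell_\varepsilon$ outside any fixed neighbourhood of the corners lies within $O(\varepsilon)$ of $\Gamma$. The Hausdorff distance between $\ell_\varepsilon$ and $\Gamma$ is $O(\varepsilon\ln(1/\varepsilon))$.*

This is Theorem 2.1 of Hsu and Wolkowicz [HW], with $\gamma=\gamma(s_0)$, and with three differences.

1. We do not need their assumptions that $h<0$ and that $\gamma$ belongs to a smooth family of heteroclinic orbits. They remark that the first is inessential.
2. The error in the period is $O(1)$ instead of $o(1/\varepsilon)$.
3. They state that $\ell_\varepsilon$ lies in an $O(\varepsilon)$-neighbourhood of $\Gamma$. **Read literally, that clause is false at the corners.** Part (c) is its sharp replacement, as the next result shows.

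**Proposition 2.** *In case (b) there is $c_0>0$ such that, for all small $\varepsilon>0$, some point of $\ell_\varepsilon$ is at distance at least $c_0\,\varepsilon\ln(1/\varepsilon)$ from $\Gamma$.*

Section 6 proves this. It also gives an explicit system that satisfies all the hypotheses of [HW] and has no periodic orbit at all in an $O(\varepsilon)$-neighbourhood of $\Gamma$.

## 2. Earlier proofs and what is new

The proof in [HW] imports two theorems of Hsu [H]: an entry–exit theorem, with a transition map that is $C^1$ up to $\varepsilon=0$, and a Floquet theorem for the limiting return map. It then estimates the divergence integral separately on the fast arc, at the two corners and on the slow segment. The nonexistence part is referred to [H].

Hsu and Ruan [HR] gave a second proof, as a case of a multidimensional theorem based on the exchange lemma. For $h=0$, De Maesschalck and Schecter [DS] prove the entry–exit theorem by blow-up and describe its earlier history.

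The most elementary approach I know of is that of Ai and Sadhu [AS] and Ai and Yi [AY]. The first paper proves the entry–exit theorem by direct asymptotics. The second extends the criterion to systems with $b^{k+1}$ in place of $b$, by constructing a thin invariant annulus and establishing an asymptotic formula for solutions near the axis. My comparison with these two papers rests on the descriptions in their abstracts.

The new proof rests on two observations.

- **One never needs to follow an orbit while it is repelled from the axis.** We shoot forwards and backwards from $\gamma$ to the line $a=\bar a$. The two halves are the same problem, and the orbit is periodic exactly when they meet. Existence and nonexistence therefore come from one formula.
- **The turning point needs no separate treatment.** The attraction rate vanishes at $\bar a$, but its average since landing does not. So $b$ decays exponentially along the whole half-orbit. One Gronwall estimate then covers the fast arc, the corner, the slow drift and the turning point together. The same decay gives stability by dominated convergence.

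No derivative of a transition map is estimated uniformly in $\varepsilon$, and no invariant region is built. We do not obtain smoothness of the entry–exit map at $\varepsilon=0$, which the criterion does not need.

The individual ingredients are classical. The approximation in Lemma 3 is the leading Tikhonov–Vasil'eva composite approximation [VBK], usually stated away from turning points. Matching forward and backward orbits is standard for canard cycles [DR], and taking the logarithm of the fast variable is standard in entry–exit problems. Dividing the fast field by $b$ is used in [HR], and dropping $\dot b/b$ from the divergence integral is used in [H]. A link between $\lambda$ and the derivative of $\chi$ is noted in [HW, Remark 2].

Beyond basic ODE theory, we use two textbook facts about a $C^1$ planar vector field $X$; see [P, Chapter 3].

**(F1) Liouville's formula.** If $P$ is the transition map between two transversals and $v$ is tangent to the first at $z$, then
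$$
\det\big(X(Pz),\,DP(z)v\big)=\exp\Big(\int\operatorname{div}X\,dt\Big)\det\big(X(z),v\big),
$$
where the integral is along the orbit from $z$ to $Pz$. In particular, the return map of a periodic orbit has derivative $e^\mu$, where $\mu=\oint\operatorname{div}X\,dt$. The orbit is orbitally asymptotically stable if $\mu<0$ and unstable if $\mu>0$.

**(F2)** A periodic orbit meets a transversal segment in at most one point.

## 3. Preparation

### Making the slow speed constant

Write $f=F(a,\varepsilon)+bf_1$, where $F(a,\varepsilon)=f(a,0,\varepsilon)$ and $f_1$ is $C^1$. Fix a compact subinterval of $J$ whose interior contains the projection of $\Gamma$. There $F>0$ for small $\varepsilon$, and we use the coordinate $x=\int_{\bar a}^a du/F(u,\varepsilon)$. With $z=(x,b)$, system (1) becomes
$$
\dot z=(\varepsilon,0)+b\,Y(z,\varepsilon),\qquad Y=\Big(\frac{h+\varepsilon f_1}{F},\ g\Big)\in C^1. \tag{2}
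$$
Time is unchanged. The coordinate change is uniformly bi-Lipschitz and lies within $O(\varepsilon)$ of the one for $\varepsilon=0$. It therefore suffices to prove our results for (2), with $\Gamma$ and $q$ transferred by the change for $\varepsilon=0$.

Put $Y_0=Y(\cdot,0)$, and let $k(x)$ be the second component of $Y_0(x,0)$. Then $xk(x)>0$ for $x\neq0$. The corners are now $(\omega,0)$ and $(\alpha,0)$, with $\omega<0<\alpha$, and
$$
\int_{a_\omega}^{a_\alpha}\frac{da}{f(a,0,0)}=\alpha-\omega,\qquad
\chi=\int_\omega^\alpha k\,dx,\qquad
\lambda=\int_\gamma b\operatorname{div}Y_0\,dt. \tag{3}
$$
The last identity holds because $\operatorname{div}Y_0=h_a+g_b-hF_a/F$ and $bh\,dt=da$ on $\gamma$.

### The fast arcs

In $b>0$, the orbits of (2) with $\varepsilon=0$ are those of $Y_0$, whose time $\tau$ satisfies $d\tau=b\,dt$. The field $Y_0$ is transverse to the axis at both corners. So the closure of $\gamma$ is a compact arc of a $Y_0$-orbit.

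Let $U\subset\{b>0\}$ be a small closed disc centred at $q$. Each $p\in U$ lies on a similar arc, from $(\alpha_p,0)$ to $(\omega_p,0)$, which depends in a $C^1$ way on $p$. We shall shrink $U$ finitely many times, independently of $\varepsilon$. All constants, including those in $O(\cdot)$, are independent of $p$, $t$ and $\varepsilon$. The constant $C$ may change from line to line.

Let $z_0(t)=(x_0(t),b_0(t))$ solve (2) with $\varepsilon=0$ and $z_0(0)=p$. Let $\rho(t)$ be the $\tau$-time remaining until its arc reaches $(\omega_p,0)$. Then $\dot\rho=-b_0$, and $b_0\ge c\rho$ for $t\ge0$ and some $c>0$, by transversality and compactness. Hence
$$
|z_0(t)-(\omega_p,0)|\le C\rho(t)\le Ce^{-ct}\qquad(t\ge0). \tag{4}
$$

The mean of $k$ over $[\omega,\omega+s]$ is negative for every $s$ in the *closed* interval $[0,|\omega|]$; at $s=0$ we read it as $k(\omega)$. By continuity, after shrinking $U$ and $c$, there is $L$ slightly larger than $\max_{p\in U}|\omega_p|$ such that
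$$
\int_{\omega_p}^{\omega_p+s}k\,dx\le-2cs\qquad(0\le s\le L). \tag{5}
$$

## 4. The estimate

**Lemma 3.** *For small $\varepsilon>0$ and all $p\in U$, the solution $z=(x,b)$ of (2) with $z(0)=p$ exists for $0\le t\le L/\varepsilon$ and satisfies there*
$$
z(t)=z_0(t)+(\varepsilon t,0)+O(\varepsilon), \tag{6}
$$
$$
0<b(t)\le Ce^{-ct}, \tag{7}
$$
$$
\varepsilon\ln b(t)=\int_{\omega_p}^{\omega_p+\varepsilon t}k\,dx+O(\varepsilon). \tag{8}
$$

*Proof.* The axis is invariant, so $b>0$. Put $w=z-z_0-(\varepsilon t,0)$, so that $w(0)=0$. Consider any interval $[0,t_*]\subset[0,L/\varepsilon]$ on which $z$ exists and $|w|\le\sqrt\varepsilon$.

On this interval $z$ is within $O(\sqrt\varepsilon)$ of the fast arc for $t\le\varepsilon^{-1/2}$, and of $[\omega_p,\omega_p+L]\times\{0\}$ afterwards. So it stays in a fixed compact rectangle on which $Y$ is Lipschitz. Since $\dot b/b$ is the second component of $Y(z,\varepsilon)$, (4) gives
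$$
\big|\dot b/b-k(\omega_p+\varepsilon t)\big|\le C\big(e^{-ct}+|w|+\varepsilon\big). \tag{9}
$$
Integrating and using (5), we get $\ln b(t)\le C-2ct+C\sqrt\varepsilon\,t$. For small $\varepsilon$ this proves (7) on $[0,t_*]$.

Put $v=Y_0(\omega_p,0)$. The second component of $w$ is $w_2=b-b_0$, so
$$
\dot w=bY(z,\varepsilon)-b_0Y_0(z_0)=w_2v+R,
$$
where
$$
R=w_2\big(Y_0(z_0)-v\big)+b\big(Y(z,\varepsilon)-Y_0(z_0)\big).
$$
By (4) and (7), $|R|\le Ce^{-ct}(|w|+\varepsilon t+\varepsilon)$.

The constant-coefficient equation $\dot w=w_2v$ has the flow
$$
w\longmapsto w+\frac{e^{v_2t}-1}{v_2}\,w_2v .
$$
This is uniformly bounded for $t\ge0$, because $v_2=k(\omega_p)\le-2c$. Variation of constants therefore gives
$$
|w(t)|\le C\int_0^t|R(s)|\,ds\le C\varepsilon+C\int_0^te^{-cs}|w(s)|\,ds .
$$
The kernel $e^{-cs}$ is integrable on $[0,\infty)$. So Gronwall's inequality yields $|w|\le C\varepsilon$, with $C$ independent of $t_*$.

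For small $\varepsilon$, then, $|w|$ never reaches $\sqrt\varepsilon$, and by continuation we may take $t_*=L/\varepsilon$. This proves (6) and (7). Integrating (9) again, now with $|w|\le C\varepsilon$ and $t\le L/\varepsilon$, gives (8). ∎

The substitution $(x,t)\mapsto(-x,-t)$ preserves the form of (2) and the sign condition on $k$, and it exchanges the corners. So (4) and Lemma 3 also hold in backward time, with $\alpha_p$ in place of $\omega_p$, with $e^{-c|t|}$ in place of $e^{-ct}$, and with some $L'>\max_U\alpha_p$ in place of $L$. We choose $U$ and $c$ to serve both directions.

## 5. Proof of Theorem 1

### The closing condition

Let $S=\{0\}\times[0,\varepsilon^2]$. This segment is a transversal, since $\dot x=\varepsilon+O(\varepsilon^2)$ on it.

Follow the solution from $p\in U$. For $0\le t\le\varepsilon^{-1/2}$ it is within $O(\sqrt\varepsilon)$ of its fast arc, so it misses $S$. For $\varepsilon^{-1/2}\le t\le L/\varepsilon$, estimates (4), (6) and (7) give
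$$
b<\varepsilon^2,\qquad \dot x>0,\qquad x=\omega_p+\varepsilon t+O(\varepsilon).
$$
Since $L>\max_U|\omega_p|$, the solution crosses $S$ exactly once in this time range. Call the time $t_+$ and the height $\beta_+$. In the same way, the backward solution first meets $S$ at a time $t_-<0$ and a height $\beta_-$. These four quantities are $C^1$ in $p$ by the implicit function theorem. The formula for $x$ and (8) give
$$
\begin{aligned}
\varepsilon t_+&=-\omega_p+O(\varepsilon), &\qquad \varepsilon\ln\beta_+&=\int_{\omega_p}^0k\,dx+O(\varepsilon),\\
\varepsilon t_-&=-\alpha_p+O(\varepsilon), & \varepsilon\ln\beta_-&=\int_{\alpha_p}^0k\,dx+O(\varepsilon).
\end{aligned} \tag{10}
$$
Put $\chi(p)=\int_{\omega_p}^{\alpha_p}k\,dx$, so that $\chi(q)=\chi$. Subtracting, we obtain
$$
D_\varepsilon(p):=\varepsilon\ln\frac{\beta_+(p)}{\beta_-(p)}=\chi(p)+O(\varepsilon). \tag{11}
$$

By (F2), **the orbit through $p$ is periodic if and only if $D_\varepsilon(p)=0$.** In that case its minimal period is $t_+-t_-$, because it does not meet $S$ between these times. Note that $S$ is also a transversal segment in the original coordinates. So this test applies to every periodic orbit of (1), however far from $\Gamma$ it may travel.

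### Part (a)

If $\chi\ne0$, shrink $U$ so that $|\chi(p)|\ge|\chi|/2$ on $U$. By (11), $D_\varepsilon$ has no zero in $U$ for small $\varepsilon$.

### Part (b)

*Existence and period.* Let $\Sigma\subset U$ be a short closed segment centred at $q$ and transverse to $Y_0$. A prime denotes differentiation along $\Sigma$. At $q$ we have $\alpha'\ne0$, because $p\mapsto\alpha_p$ is a transition map between transversals of $Y_0$.

Apply (F1) to $Y_0$ along $\gamma$, from the axis to the axis. By (3) this gives $k(\omega)\omega'=e^\lambda k(\alpha)\alpha'$. Hence
$$
\chi'(q)=k(\alpha)\alpha'-k(\omega)\omega'=(1-e^\lambda)\,k(\alpha)\,\alpha'\ne0 .
$$
Shorten $\Sigma$ so that $\chi'\neq0$ on all of it. Since $\chi(q)=0$, (11) and the intermediate value theorem give a zero $p_\varepsilon\in\Sigma$ of $D_\varepsilon$. Moreover, every such zero satisfies
$$
p_\varepsilon=q+O(\varepsilon). \tag{12}
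$$
Let $\ell_\varepsilon$ be the orbit through $p_\varepsilon$. By (10) and (12) its minimal period is $(\alpha-\omega)/\varepsilon+O(1)$. By (3) this is the stated formula.

*Stability.* Along a solution, the divergence of (2) equals $\dot b/b+b\operatorname{div}Y$. The first term integrates to zero over a period, so the exponent in (F1) is
$$
\mu_\varepsilon=\int_{t_-}^{t_+}b\,\operatorname{div}Y(z,\varepsilon)\,dt .
$$
By (7) the integrand is bounded by $Ce^{-c|t|}$. As $\varepsilon\to0$, we have $t_\pm\to\pm\infty$, and $z(t)$ converges for each fixed $t$ to the fast solution through $q$. Dominated convergence and (3) give $\mu_\varepsilon\to\lambda$. The claims about the multiplier and stability follow from (F1).

*Uniqueness.* The last argument applies to any choice of zeros $p_\varepsilon$. So, for small $\varepsilon$, the exponent $\mu$ has the sign of $\lambda$ at every zero of $\beta_+-\beta_-$ on $\Sigma$. The map $\beta_-|_\Sigma$ is a transition map between transversals, so $\beta_-'$ never vanishes. The return map on $S$ is $\beta_+\circ(\beta_-|_\Sigma)^{-1}$. Thus
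$$
(\beta_+-\beta_-)'=(e^\mu-1)\beta_-'
$$
has the same nonzero sign at every zero, and so there is only one zero. Finally, replace $U$ by a neighbourhood of $q$ so small that, for small $\varepsilon$, every orbit meeting it crosses $\Sigma$. By (12), $\ell_\varepsilon$ still meets $U$.

### Part (c)

Take $p=p_\varepsilon$. By (12), its fast arc is within Hausdorff distance $O(\varepsilon)$ of $\gamma$. Put $\theta=c^{-1}\ln(1/\varepsilon)$, so that $e^{-c\theta}=\varepsilon$. By (4) and (6),
$$
z(t)=
\begin{cases}
z_0(t)+O\big(\varepsilon(1+|t|)\big), & |t|\le\theta,\\
(\omega+\varepsilon t,\,0)+O(\varepsilon), & \theta\le t\le t_+,\\
(\alpha+\varepsilon t,\,0)+O(\varepsilon), & t_-\le t\le-\theta .
\end{cases}
$$
The leading terms on the right lie within $O(\varepsilon)$ of $\Gamma$. By (4) and (10), they also come within $O(\varepsilon\theta)$ of every point of $\Gamma$. This proves the Hausdorff bound.

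Given a neighbourhood $V$ of the corners, (4) and the first line provide $t_V$, independent of $\varepsilon$, such that $z(t)\in V$ for $t_V\le|t|\le\theta$ and small $\varepsilon$. At all other times the errors above are $O(\varepsilon)$. This completes the proof of Theorem 1. ∎

## 6. The logarithm cannot be removed

*Proof of Proposition 2.* Keep $p=p_\varepsilon$. Let $M>0$ be a bound for $|\dot b/b|$ on $\ell_\varepsilon$ that is independent of $\varepsilon$, and take
$$
t=\frac{\ln(1/\varepsilon)}{2M}.
$$
Then $b(t)\ge b(0)\sqrt\varepsilon$, so the distance from $z(t)$ to the axis is much larger than $\varepsilon t$.

By (4) and (6), both $z(t)$ and $z_0(t)$ tend to the corner $(\omega,0)$ as $\varepsilon\to0$. Near that corner, $\gamma$ is a graph $x=\varphi(b)$ with $\varphi$ of class $C^1$ up to $b=0$. The function $\psi(x,b)=x-\varphi(b)$ is Lipschitz there and vanishes on $\gamma$. Since $z_0(t)$ is within $O(\varepsilon)$ of $\gamma$, we have $\psi(z_0(t))=O(\varepsilon)$. Then (6) gives
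$$
\psi(z(t))=\varepsilon t+O(\varepsilon).
$$
So the distance from $z(t)$ to $\gamma$ is also at least a positive constant times $\varepsilon t$. ∎

The next example shows that the printed $O(\varepsilon)$ clause cannot be rescued by choosing some other periodic orbit.

**Example.** Take $J=\mathbb R$ and
$$
f=1,\qquad h=-e^{ab},\qquad g=e^{ab}\big(a+b(1-a^2-2b)\big).
$$
Here $h<0$, and $g=a$ on the axis. The arc $\gamma=\{2b=1-a^2,\ |a|<1\}$ is a fast orbit from $(1,0)$ to $(-1,0)$, and the nearby fast arcs form a smooth family. On $\gamma$ one computes $h_a+g_b=e^{ab}(1-5b)$. Therefore
$$
\chi=\int_{-1}^1a\,da=0,\qquad \lambda=\int_{-1}^1\Big(1-\tfrac52(1-a^2)\Big)\,da=-\tfrac43 .
$$
All the hypotheses of [HW, Theorem 2.1] hold.

Fix $K>0$. Suppose that, for arbitrarily small $\varepsilon$, some periodic orbit lies within $K\varepsilon$ of $\Gamma$. It lies in $b>0$, because the half-plane $b\le0$ is invariant and $\dot a>0$ there.

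The vector field divided by $b$ has divergence $h_a+g_b$, which equals $1$ on the axis. By Dulac's criterion there is $\delta>0$, independent of $\varepsilon$, such that no periodic orbit lies in $(-2,2)\times(0,\delta)$. So our orbit comes within $K\varepsilon$ of the compact arc $\gamma\cap\{b\ge\delta/2\}$. By continuous dependence over a bounded time, it meets $U$. By Theorem 1(b) it is $\ell_\varepsilon$, which contradicts Proposition 2.
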